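\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\MCE}{\operatorname{MCE}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lsp}{\operatorname{span}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\numberwithin{equation}{section}

\title[Simple Kumjian--Pask algebras]{Classification, embedding and absorption fail for simple Kumjian--Pask algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aperiodicity and cofinality of a higher-rank graph characterise simplicity of
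both its $C^*$-algebra and its Kumjian--Pask algebra. We show that, over every
field, the two theories then diverge. The isomorphism problem for countable
structures Borel reduces to that for simple Kumjian--Pask algebras of
$2$-graphs, even when all the $C^*$-algebras involved are $\Oo_2\otimes\Kk$. No
algebra of countable dimension contains all simple Kumjian--Pask algebras of
$2$-graphs. The algebra of a finitely aligned $k$-graph contains no polynomial
ring in $k+1$ variables, so it absorbs the algebra of no finite higher-rank
graph without sources. An appendix treats some special cases.
\end{abstract}

\maketitle

\section{Introduction}

Kumjian and Pask \cite{kp} introduced higher-rank graphs, or $k$-graphs, as
combinatorial models for $C^*$-algebras, and Raeburn, Sims and Yeend \cite{rsy}
extended the construction to finitely aligned $k$-graphs. Lewin and Sims
\cite{ls} found two conditions on finite paths, aperiodicity and cofinality,
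which together are equivalent to simplicity of $C^*(\Lambda)$. Read over a field
$K$, the defining relations of $C^*(\Lambda)$ give the Kumjian--Pask algebra
$\KP_K(\Lambda)$ \cite{achr,cp}, and the same two conditions characterise its
simplicity. For $k=1$ these are the Leavitt path algebras. In particular the
graph with one vertex and two loops gives the Cuntz algebra $\Oo_2$ and the
Leavitt algebra $L_2$.

Once the simple algebras have been identified, one wants to compare them. On the
analytic side three theorems of Kirchberg and Phillips \cite{kirph,phillips} do
this. Purely infinite simple $k$-graph algebras are classified by $K$-theory.
Every $k$-graph $C^*$-algebra embeds in $\Oo_2$. Finally, $\Oo_2\otimes
A\cong\Oo_2$ for every unital, simple, separable, nuclear $A$. We ask how much
of this holds before completion.

Parts of it hold in rank one. Abrams, Louly, Pardo and Smith \cite{alps} showed
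that purely infinite simple Leavitt path algebras of finite graphs are
isomorphic when their pointed $K_0$-groups and a determinant agree. Brownlowe
and S{\o}rensen \cite{bs1} embedded the Leavitt path algebra of every countable
graph in $L_2$. On the negative side, Ara and Corti\~nas \cite{ac} used
Hochschild homology to show that $L_2\otimes L_2$ is not Morita equivalent to
$L_2$. Brownlowe and S{\o}rensen \cite{bs2} ruled out a unital $*$-embedding of
$L_2\otimes L_2$ in $L_2$ over $\Z$, and Gardella and Gundelach \cite{gg} study
the corresponding embedding problem for $L^p$-operator algebras. These results
exclude particular isomorphisms and embeddings. They leave open whether finer
invariants, or a larger target than $L_2$, could restore the three theorems.

Our main result, Theorem~\ref{main}, shows that they cannot. Isomorphism of
simple Kumjian--Pask algebras of $2$-graphs is at least as complicated as
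isomorphism of arbitrary countable structures, and this already happens over a
single $C^*$-algebra. No algebra of countable dimension, whether or not it comes
from a graph, can serve as a universal target. And no finitely aligned graph has
the absorption property, even if isomorphism is weakened to embedding.

We should be plain about the limits of this. The first two statements use graphs
with infinitely many vertices. We do not settle the deepest question in this
direction, namely whether the determinant in \cite{alps} is an isomorphism
invariant over every field (see, for example, \cite{khanh}). Our proofs are
elementary, and they adapt known ideas. Bounding transcendence degree by a
homological dimension is classical \cite{resco}. Lemma~\ref{regular} follows the
approach to graded regularity in \cite{lannstrom}. The counting in
Section~\ref{sec:subshifts} is modelled on B.~H.~Neumann's observation that no
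countable group contains all finitely generated groups. Borel completeness for
AF algebras is due to Camerlo and Gao \cite{cg}. We need simple examples, and so
we use the theorem of Paolini and Shelah \cite{ps}.

Section~\ref{sec:prelim} collects notation and the results we quote, and
Section~\ref{sec:main} states the main theorem. In Section~\ref{sec:grading} we
derive the bound on polynomial subalgebras from the grading. In
Section~\ref{sec:subshifts} we attach a simple $2$-graph algebra to each infinite
minimal subshift. In Section~\ref{sec:tensor} we recover a dimension group from a
tensor product and complete the proof. The appendix specialises the results to
finite graphs and to directed graphs.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is a field. Homomorphisms and embeddings need not be unital.
Modules are unital, in the sense that $XA=X$.

\subsection{$k$-graphs}

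A $k$-graph, for $k\ge1$, is a nonempty countable category $\Lambda$ with a
functor $d:\Lambda\to\N^k$ such that whenever $d(\lambda)=m+n$ there is a unique
factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We put
$\Lambda^n=d^{-1}(n)$, and write $r,s:\Lambda\to\Lambda^0$ for range and source.
Let
\[
\MCE(\mu,\nu)=\mu\Lambda\cap\nu\Lambda\cap\Lambda^{d(\mu)\vee d(\nu)}.
\]
We call $\Lambda$ \emph{finitely aligned} if all these sets are finite. It is
\emph{row-finite} if every $v\Lambda^n$ is finite, has \emph{no sources} if every
$v\Lambda^n$ is nonempty, and is \emph{finite} if every $\Lambda^n$ is finite. A
set $E\subseteq v\Lambda$ is \emph{exhaustive} if each $\mu\in v\Lambda$ has a
common extension with some element of $E$.

\begin{defn}[\cite{ls}]
A $k$-graph $\Lambda$ is \emph{aperiodic} if, whenever $\alpha\ne\beta$ have the
same source, some $\tau\in s(\alpha)\Lambda$ satisfies
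$\MCE(\alpha\tau,\beta\tau)=\emptyset$. It is \emph{cofinal} if for all
$v,w\in\Lambda^0$ there is a finite exhaustive $E\subseteq w\Lambda$ with
$v\Lambda s(\alpha)\ne\emptyset$ for all $\alpha\in E$.
\end{defn}

\subsection{Kumjian--Pask algebras}

Let $\Lambda$ be finitely aligned. Then $\KP_K(\Lambda)$ is the universal
$K$-algebra generated by elements $s_\lambda$ and $s_\lambda^*$, for
$\lambda\in\Lambda$, such that:
\begin{enumerate}
\item[(KP1)] the $s_v=s_v^*$, for $v\in\Lambda^0$, are orthogonal idempotents;
\item[(KP2)] $s_\mu s_\nu=s_{\mu\nu}$ and $s_\nu^*s_\mu^*=s_{\mu\nu}^*$ when
$s(\mu)=r(\nu)$;
\item[(KP3)] $s_\mu^*s_\nu=\sum_{\mu\alpha=\nu\beta\in\MCE(\mu,\nu)}s_\alpha
s_\beta^*$;
\item[(KP4)] $\prod_{\lambda\in E}(s_v-s_\lambda s_\lambda^*)=0$ for each finite
exhaustive $E\subseteq v\Lambda$.
\end{enumerate}
An algebra is \emph{matricial} if it is a finite product of full matrix algebras
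over $K$. We use the following facts.

\begin{theorem}[\cite{cp,ls,rsy}]\label{facts}
Let $\Lambda$ be a finitely aligned $k$-graph and let $A=\KP_K(\Lambda)$.
\begin{enumerate}
\item[(i)] Each $s_v$ is nonzero, the idempotents $s_\lambda s_\lambda^*$
commute, and $A$ is $\Z^k$-graded with
$A_n=\lsp\{s_\mu s_\nu^*:d(\mu)-d(\nu)=n\}$.
\item[(ii)] Each finite subset of $A_0$ lies in a matricial subalgebra of $A_0$.
\item[(iii)] $A$ is simple if and only if $C^*(\Lambda)$ is simple, if and only
if $\Lambda$ is aperiodic and cofinal.
\end{enumerate}
\end{theorem}

The matrix units needed for (ii) are constructed in \cite[Section~3]{rsy}, and
over arbitrary coefficients in \cite[Section~4]{cp}. For row-finite graphs
without sources, the graded and gauge-invariant uniqueness theorems
\cite{achr,kp} give
\[
\KP_K(\Lambda\times\Gamma)\cong\KP_K(\Lambda)\otimes\KP_K(\Gamma),\qquad
C^*(\Lambda\times\Gamma)\cong C^*(\Lambda)\otimes C^*(\Gamma).
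\]
Let $B_2$ be the $1$-graph with one vertex and two edges, so that
$\KP_K(B_2)=L_2$. This algebra is finitely generated and simple, with centre $K$.
Every nonzero finitely generated projective $L_2$-module is isomorphic to $L_2$
\cite{amp}.

\subsection{Bratteli diagrams}\label{sec:bratteli}

By a \emph{positive Bratteli diagram} we mean a row-finite $1$-graph $E$ of the
following form. Its vertex set is a disjoint union of finite nonempty sets
$V_0=\{v_0\},V_1,V_2,\dots$. Each edge has range in some $V_j$ and source in
$V_{j+1}$. There is at least one edge from each vertex of $V_{j+1}$ to each vertex
of $V_j$.

The incidence matrices define an ordered group $G(E)=\varinjlim\Z^{V_j}$. The
corner $M_E=s_{v_0}\KP_K(E)s_{v_0}$ is the increasing union of the unital
matricial subalgebras $\lsp\{s_\mu s_\nu^*:\mu,\nu\in v_0E^j\}$. It is simple
with centre $K$, and $K_0(M_E)=G(E)$ as ordered groups.

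If $G(E)\cong G(E')$, then $M_E$ and $M_{E'}$ are Morita equivalent $K$-algebras,
by Elliott's theorem \cite[Chapter~15]{goodearl}. By the Effros--Handelman--Shen
theorem \cite{ehs}, every nonzero countable simple dimension group is a direct
limit of groups $\Z^r$ under matrices with strictly positive entries.

\section{The main theorem}\label{sec:main}

We code countably infinite groups and $k$-graphs as structures with underlying
set $\N$, which makes them into standard Borel spaces.

\begin{theorem}\label{main}
Let $K$ be a field.
\begin{enumerate}
\item For each $k\ge2$ there is a Borel map $H\mapsto\Lambda_H$ from countably
infinite torsion-free abelian groups to aperiodic, cofinal, row-finite $k$-graphs
without sources, with the following properties. For every $H$ we have
$C^*(\Lambda_H)\cong\Oo_2\otimes\Kk$. For all $H$ and $H'$, the following are
equivalent:
\begin{enumerate}
\item[(a)] $H\cong H'$;
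\item[(b)] $\KP_K(\Lambda_H)\cong\KP_K(\Lambda_{H'})$ as $K$-algebras;
\item[(c)] $\KP_K(\Lambda_H)$ and $\KP_K(\Lambda_{H'})$ are Morita equivalent as
rings.
\end{enumerate}
\item Let $U$ be an algebra of countable dimension over any field. There is an
aperiodic, cofinal, row-finite $2$-graph $\Lambda$ without sources such that
every ring homomorphism $\KP_K(\Lambda)\to U$ is zero.
\item Let $\Lambda$ be a finitely aligned $k$-graph and let $\Gamma$ be a finite
$l$-graph without sources. If $\KP_K(\Gamma)$ embeds in $\KP_K(\Lambda)$ as a
$K$-algebra, then $l\le k$. Whatever the values of $k$ and $l$, the $K$-algebra
$\KP_K(\Lambda)\otimes\KP_K(\Gamma)$ does not embed in $\KP_K(\Lambda)$.
\end{enumerate}
\end{theorem}

Paolini and Shelah \cite{ps} proved that the isomorphism relation on any Borel
class of countable structures Borel reduces to isomorphism of countable
torsion-free abelian groups. So part (1) has the following consequence.

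\begin{cor}
The isomorphism relation on any Borel class of countable structures Borel
reduces to isomorphism of the simple algebras $\KP_K(\Lambda)$, where $\Lambda$
ranges over the row-finite $2$-graphs with $C^*(\Lambda)\cong\Oo_2\otimes\Kk$. The
same holds for Morita equivalence.
\end{cor}

The next three sections prove parts (3), (2) and (1), in that order.

\section{Consequences of the grading}\label{sec:grading}

In this section $\Lambda$ is a finitely aligned $k$-graph and
$A=\KP_K(\Lambda)$.

\begin{theorem}\label{trdeg}
If the polynomial ring $K[x_1,\dots,x_m]$ embeds in $A$ as a $K$-algebra, then
$m\le k$.
\end{theorem}

We first bound the flat dimension of $A$-modules. Since $\Lambda$ may have
sources and infinite receivers, $A$ need not be strongly graded. The next lemma
is what we use instead.

\begin{lemma}\label{regular}
For each $x\in A_n$ there is $y\in A_{-n}$ with $xyx=x$.
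\end{lemma}

\begin{proof}
Write $x=\sum_jc_js_{\mu_j}s_{\nu_j}^*$ with $d(\mu_j)-d(\nu_j)=n$ and
$s(\mu_j)=s(\nu_j)$. The commuting idempotents
\[
q_j=s_{\nu_j}s_{\nu_j}^*=(s_{\nu_j}s_{\mu_j}^*)(s_{\mu_j}s_{\nu_j}^*)
\]
lie in the ideal $\lsp A_{-n}A_n$ of $A_0$. Their join $q$ is a signed sum of
products of the $q_j$, so it lies in this ideal too. Thus $q=\sum_iv_iu_i$ with
$v_i\in A_{-n}$ and $u_i\in A_n$, and $xq=x$.

By Theorem~\ref{facts}(ii), the elements $xv_i$ lie in a matricial subalgebra $M$
of $A_0$. The right ideal of $M$ that they generate is $fM$ for an idempotent
$f=\sum_ixv_ib_i$, with $b_i\in M$. Put $y=\sum_iv_ib_i$. Then $f=xy$ and
$fxv_i=xv_i$ for each $i$. Hence
\[
xyx=fxq=\sum_ifxv_iu_i=\sum_ixv_iu_i=x.\qedhere
\]
\end{proof}

\begin{lemma}\label{flat}
Every right $A$-module has flat dimension at most $k$.
\end{lemma}

\begin{proof}
We first show that graded modules are flat. Let $S$ be the ring of finitely
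supported $\Z^k\times\Z^k$ matrices whose $(m,n)$ entry lies in $A_{n-m}$. Let
$e_{m,v}\in S$ have $s_v$ in position $(m,m)$ and zeros elsewhere. These
idempotents are orthogonal, and $S=\bigoplus e_{m,v}Se_{n,w}$. By
Lemma~\ref{regular}, every element of each summand is von Neumann regular. By
\cite[Lemma~1.6]{goodearl}, applied to corners by finite sums of the $e_{m,v}$,
the ring $S$ is von Neumann regular. So each $S$-module is a direct limit of
finitely generated projective $S$-modules.

Right $S$-modules are the same as graded right $A$-modules, and $e_{m,v}S$
corresponds to a shift of $s_vA$. Every graded $A$-module is therefore a direct
limit of projective $A$-modules, and so is flat.

Now let $X$ be any right $A$-module. Give
$\widetilde X=X\otimes_KK[z_1^{\pm1},\dots,z_k^{\pm1}]$ the action
\[
(x\otimes z^m)a=xa\otimes z^{m+n}\qquad(a\in A_n).
\]
This is a graded module, so it is flat. Multiplication by $z_i$ is $A$-linear, as
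is the map $\widetilde X\to X$ that sets each $z_i$ equal to $1$. The Koszul
complex of $1-z_1,\dots,1-z_k$ on $\widetilde X$ is thus a flat resolution of $X$
of length $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trdeg}]
Let $D=K[x_1,\dots,x_m]$ and let $\phi:D\to A$ be injective. Put $e=\phi(1)$ and
$F=K(t_1,\dots,t_m)$. We regard $F$ as a $D$-algebra by $x_i\mapsto t_i$.

We begin with an observation about an arbitrary $D$-module $N$. The map
$n\otimes f(t)\mapsto f(t-x)(n\otimes1)$ is a linear automorphism of
$N\otimes_KK[t]$ that intertwines $t_i$ with $t_i-x_i$. So the Koszul complex of
$t_1-x_1,\dots,t_m-x_m$ on $N\otimes_KK[t]$ has homology only in degree zero. That
homology is $N$, with $t_i$ acting as $x_i$. Localising, we find that
\begin{equation}\label{koszul}
\parbox{0.8\textwidth}{the Koszul complex of the $t_i-x_i$ on $N\otimes_KF$ has
homology only in degree zero, where it is $N\otimes_DF$.}
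\end{equation}

Let $A_F=A\otimes_KF=\KP_F(\Lambda)$. The elements
$c_i=e\otimes t_i-\phi(x_i)\otimes1$ of $eA_Fe$ commute. Apply \eqref{koszul} to
$N=eA$, with $D$ acting on the left. It shows that the Koszul complex $C_\bullet$
of left multiplication by the $c_i$ on $eA_F$ is a projective resolution, of
length $m$, of a right $A_F$-module $X$.

Next apply \eqref{koszul} to $N=Ae$, with $D$ acting on the right. It identifies
the left $A_F$-module
\[
Y=A_Fe\Big/\sum_iA_Fc_i
\]
with $Ae\otimes_DF$. The class $\bar e$ of $e$ corresponds to $e\otimes1$. This is
nonzero, because injectivity of $\phi$ says that $e$ is not a torsion element.

The complex $C_\bullet\otimes_{A_F}Y$ is the Koszul complex of the $c_i$ on $eY$.
Hence
\[
\Tor_m^{A_F}(X,Y)=\{y\in eY:c_iy=0\text{ for all }i\}.
\]
This contains $\bar e$, since $c_ie=ec_i\in A_Fc_i$. Lemma~\ref{flat}, applied
over $F$, gives $m\le k$.
\end{proof}

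The bound is attained by every finite graph without sources.

\begin{lemma}\label{poly}
If $\Gamma$ is a finite $l$-graph without sources, then $\KP_K(\Gamma)$ contains a
polynomial ring in $l$ variables.
\end{lemma}

\begin{proof}
For $n\in\N^l$ put $a_n=\sum_{\lambda\in\Gamma^n}s_\lambda$. Unique factorisation
gives $a_ma_n=a_{m+n}$. Since $\Gamma$ has no sources, there is $\mu\in\Gamma^n$,
and $s_\mu^*a_n=s_{s(\mu)}\ne0$. The $a_n$ are thus nonzero and homogeneous of
distinct degrees, so they are linearly independent.
\end{proof}

\section{Consequences of minimality for subshifts}\label{sec:subshifts}

Let $X\subseteq\{0,1\}^\Z$ be an infinite minimal subshift. Write $\Ll(X)$ for the
set of finite words occurring in $X$, including the empty word $\epsilon$. Define
\[
\Lambda_X=\{(u,w,v):uwv\in\Ll(X)\}.
\]
The triple $(u,w,v)$ has range $w$, source $uwv$ and degree $(|u|,|v|)$.
Composition is given by
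\[
(u,w,v)(u',uwv,v')=(u'u,w,vv').
\]
So a path extends a word on both sides. Factors of words in $\Ll(X)$ belong to
$\Ll(X)$, which gives the factorisation property. Each word extends on both
sides, in finitely many ways for each length. Hence $\Lambda_X$ is a row-finite
$2$-graph without sources.

\begin{lemma}\label{subshift}
The $2$-graph $\Lambda_X$ is aperiodic and cofinal.
\end{lemma}

\begin{proof}
Fix vertices $v$ and $w$. By minimality there is $n$ such that every word of
$\Ll(X)$ of length at least $n$ contains $v$. The set $E=w\Lambda_X^{(0,n)}$ is
finite and exhaustive. Each $s(\alpha)$ with $\alpha\in E$ contains $v$, so
$v\Lambda_Xs(\alpha)\ne\emptyset$. This proves cofinality.

Now let $\alpha=(u,w,v)$ and $\beta=(u',w',v')$ be distinct, with common source
$z$. If $w\ne w'$, they have no common extension. Otherwise
$p=\big||u|-|u'|\big|$ is positive. As $X$ is infinite and minimal, it has no
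periodic point. By compactness, the words of $\Ll(X)$ with period $p$ have bounded
length. So we can choose $y$ such that $zy\in\Ll(X)$ does not have period $p$. Put
$\tau=(\epsilon,z,y)$. The source of a common extension of $\alpha\tau$ and
$\beta\tau$ would contain two copies of $zy$ displaced by $p$, and then $zy$ would
have period $p$. Thus $\MCE(\alpha\tau,\beta\tau)=\emptyset$.
\end{proof}

Given elements $y_0,y_1$ of a ring and a nonempty word $w=a_1\cdots a_n$, write
$y_w=y_{a_1}\cdots y_{a_n}$. Put
\[
\Ll(y_0,y_1)=\{\epsilon\}\cup\{w\ne\epsilon:y_w\ne0\}.
\]

\begin{lemma}\label{language}
For $a=0,1$ let $y_a=s_{(\epsilon,\epsilon,a)}s_{(a,\epsilon,\epsilon)}^*$ in
$\KP_K(\Lambda_X)$. Then $\Ll(y_0,y_1)=\Ll(X)$.
\end{lemma}

\begin{proof}
We show by induction on $|w|$ that
$y_w=s_{(\epsilon,\epsilon,w)}s_{(w,\epsilon,\epsilon)}^*$ if $w\in\Ll(X)$, and
that $y_w=0$ otherwise. This holds for single letters, both of which occur in
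$X$. Let $w\in\Ll(X)$ and let $a$ be a letter. If $wa\notin\Ll(X)$, then
$(w,\epsilon,\epsilon)$ and $(\epsilon,\epsilon,a)$ have no common extension, so
$y_wy_a=0$ by (KP3). Otherwise their only minimal common extension is
\[
(w,\epsilon,a)=(w,\epsilon,\epsilon)(\epsilon,w,a)
=(\epsilon,\epsilon,a)(w,a,\epsilon),
\]
and (KP3) and (KP2) give
\[
y_wy_a=s_{(\epsilon,\epsilon,w)}s_{(\epsilon,w,a)}s_{(w,a,\epsilon)}^*
s_{(a,\epsilon,\epsilon)}^*
=s_{(\epsilon,\epsilon,wa)}s_{(wa,\epsilon,\epsilon)}^*.
\]
This completes the induction. Finally, $s_\mu s_\nu^*\ne0$ whenever
$s(\mu)=s(\nu)$, since $s_\mu^*(s_\mu s_\nu^*)s_\nu=s_{s(\mu)}$.
\end{proof}

The next lemma is obvious for countable fields. The point is that it also holds
over fields such as $\C$.

\begin{lemma}\label{countable}
Let $U$ be an algebra of countable dimension over a field. Then there are only
countably many sets $\Ll(y_0,y_1)$ with $y_0,y_1\in U$.
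\end{lemma}

\begin{proof}
It suffices to consider $y_0,y_1$ in a fixed finite-dimensional subspace $W$,
because $U$ is a countable increasing union of these. For each nonempty word $w$,
the set
\[
Z_w=\{(u_0,u_1)\in W^2:u_w=0\}
\]
is Zariski closed. Fix $(y_0,y_1)\in W^2$, and let $Z$ be the intersection of the
$Z_w$ over all $w\notin\Ll(y_0,y_1)$. The Zariski topology is Noetherian, so
$Z=\bigcap_{w\in\Phi}Z_w$ for a finite set $\Phi$ of words. Since
$(y_0,y_1)\in Z$, a nonempty word $w$ lies outside $\Ll(y_0,y_1)$ if and only if
$Z\subseteq Z_w$. So $\Ll(y_0,y_1)$ is determined by $\Phi$, and there are
countably many choices of $\Phi$.
\end{proof}

\begin{prop}\label{nouniversal}
Let $U$ be an algebra of countable dimension over a field. There are only
countably many infinite minimal subshifts $X\subseteq\{0,1\}^\Z$ for which a
nonzero ring homomorphism $\KP_K(\Lambda_X)\to U$ exists.
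\end{prop}

\begin{proof}
By Lemma~\ref{subshift} and Theorem~\ref{facts}(iii), such a homomorphism is
injective. By Lemma~\ref{language}, $\Ll(X)=\Ll(y_0,y_1)$ for some
$y_0,y_1\in U$. A subshift is determined by its language, so
Lemma~\ref{countable} applies.
\end{proof}

\section{Consequences of tensor factorisation}\label{sec:tensor}

For a positive Bratteli diagram $E$, put
\[
T_E=\KP_K(B_2\times E)=L_2\otimes\KP_K(E),\qquad R_E=L_2\otimes M_E.
\]
Tensoring with $\Oo_2$ erases the diagram. We show that tensoring with $L_2$
preserves its dimension group.

\begin{theorem}\label{remembers}
Let $E$ and $E'$ be positive Bratteli diagrams. The following are equivalent:
\begin{enumerate}
\item $G(E)\cong G(E')$ as ordered groups;
\item $T_E\cong T_{E'}$ as $K$-algebras;
\item $T_E$ and $T_{E'}$ are Morita equivalent as rings.
\end{enumerate}
Moreover, $C^*(B_2\times E)\cong\Oo_2\otimes\Kk$.
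\end{theorem}

The main step is the following proposition.

\begin{prop}\label{factor}
Suppose that $K$ is algebraically closed. Let $P$ and $Q$ be unital, finitely
generated, simple $K$-algebras with centre $K$. Let $M$ and $N$ be increasing
unions of sequences of unital matricial subalgebras. If
$P\otimes M\cong Q\otimes N$, then $K_0(M)\cong K_0(N)$ as ordered groups.
\end{prop}

\begin{proof}
Identify both tensor products with one algebra, and write $M=\bigcup M_j$ and
$N=\bigcup N_j$. Each $P\otimes M_j$ and each $Q\otimes N_j$ is finitely
generated. After passing to subsequences we may therefore assume that
\[
P\otimes M_j\subseteq Q\otimes N_j\subseteq P\otimes M_{j+1}.
\]
Put $U_j=Q\otimes N_j$. As a bimodule over itself, $P$ is simple with
endomorphism ring $K$. So every $P$-subbimodule of $P\otimes M$ is $P\otimes D$
for a subspace $D$ of $M$. In particular $U_j=P\otimes D_j$, where $D_j=U_j\cap M$
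is a subalgebra with $M_j\subseteq D_j\subseteq M_{j+1}$.

The algebra $U_j$ is a finite product of simple unital algebras, so it has no
nonzero nilpotent ideal. The same is then true of $D_j$. Since $D_j$ is
finite-dimensional and $K$ is algebraically closed, $D_j$ is matricial.

Write $B'\cap C$ for the set of elements of $C$ commuting with $B$, and $Z(B)$ for
the centre of $B$. Because $P$ and $Q$ have centre $K$, the two descriptions of
$U_j$ give
\begin{gather*}
Z(D_j)=Z(U_j)=Z(N_j),\\
D_j'\cap D_{j+1}=U_j'\cap U_{j+1}=N_j'\cap N_{j+1}.
\end{gather*}
So $D_j$ and $N_j$ have the same minimal central idempotents. Let $z$ be one of
these at level $j$, and $z'$ one at level $j+1$. The multiplicity of $zD_j$ in
$z'D_{j+1}$ is the square root of $\dim zz'(D_j'\cap D_{j+1})$, and likewise for
the $N_j$. Hence the sequences $(D_j)$ and $(N_j)$ have the same multiplicity
matrices. Since $M=\bigcup D_j$, we conclude that
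\[
K_0(M)=\varinjlim K_0(D_j)\cong\varinjlim K_0(N_j)=K_0(N).\qedhere
\]
\end{proof}

\begin{lemma}\label{idempotents}
Any two nonzero idempotents of $T_E$ are equivalent. Consequently
$T_E\cong M_\infty(R_E)$, and $fT_Ef\cong R_E$ for each nonzero idempotent $f$.
\end{lemma}

\begin{proof}
The algebra $\KP_K(E)$ is the increasing union of the matricial algebras
\[
N_j=\lsp\{s_\mu s_\nu^*:s(\mu)=s(\nu)\in V_j\}.
\]
By positivity of $E$, the algebra $N_j$ maps injectively to each simple summand of
$N_{j+1}$. Two nonzero idempotents of $T_E$ lie in some $L_2\otimes N_j$, and so
have nonzero components in every summand $M_n(L_2)$ of $L_2\otimes N_{j+1}$. All
nonzero finitely generated projective $L_2$-modules are isomorphic, so these
components are equivalent.

In particular, each of the infinitely many vertex idempotents of $T_E$ is
equivalent to $1\otimes s_{v_0}$, whose corner is $R_E$. Choosing equivalences
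gives matrix units for an isomorphism $T_E\cong M_\infty(R_E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{remembers}]
$(1)\Rightarrow(2)$. By Elliott's theorem, $M_{E'}$ is isomorphic to a corner of
some $M_n(M_E)$. So $R_{E'}$ is isomorphic to a corner of $M_n(R_E)$, and hence of
$T_E$. Lemma~\ref{idempotents} gives $R_{E'}\cong R_E$, and then $T_{E'}\cong T_E$.

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. By Lemma~\ref{idempotents}, the unital rings $R_E$ and
$R_{E'}$ are Morita equivalent. So $R_{E'}$ is isomorphic to a corner of some
$M_n(R_E)$, and the same lemma gives a ring isomorphism $R_{E'}\cong R_E$.

Both rings have centre $K$, so this isomorphism is semilinear for an automorphism
of $K$. The algebra $R_E$ is defined over the prime field, so each automorphism of
$K$ extends to a ring automorphism of $R_E$. We may therefore assume that the
isomorphism is $K$-linear. Extending scalars to an algebraic closure does not
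change the diagrams. Now Proposition~\ref{factor}, with $P=Q=L_2$, gives (1).

For the last assertion, take $K=\C$ in Lemma~\ref{idempotents}. The vertex
projections of $C^*(B_2\times E)$ are then equivalent as idempotents, and hence
Murray--von Neumann equivalent. Thus
$C^*(B_2\times E)\cong\Oo_2\otimes\overline{M_E}\otimes\Kk$, where
$\overline{M_E}$ is a simple unital AF algebra. By \cite[Theorem~3.8]{kirph},
$\Oo_2\otimes\overline{M_E}\cong\Oo_2$.
\end{proof}

It remains to encode groups in diagrams.

\begin{lemma}\label{borel}
There is a Borel map $H\mapsto E_H$ from countably infinite torsion-free abelian
groups to positive Bratteli diagrams such that $G(E_H)\cong G(E_{H'})$ if and only
if $H\cong H'$.
\end{lemma}

\begin{proof}
Order $G_H=\Q\oplus H$ by the cone $G_H^+=\{0\}\cup\{(q,h):q>0\}$. This group is
unperforated, because $H$ is torsion-free, and every nonzero positive element is
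an order unit. It also has interpolation. Indeed, suppose $a_1,a_2\le b_1,b_2$.
Either some $a_i$ equals some $b_j$, or the first coordinates are strictly
separated and we can choose a rational number between them. So $G_H$ is a simple
dimension group. Moreover
\[
0\oplus H=\{g:ng\le u\text{ for all }n\in\Z\text{ and all nonzero }u\in G_H^+\}.
\]
Hence $G_H\cong G_{H'}$ as ordered groups if and only if $H\cong H'$.

Call a homomorphism $\phi:\Z^r\to G_H$ \emph{admissible} if it sends each basis
vector to a nonzero positive element. Let $\phi$ be admissible and let
$Y\subseteq G_H^+$ be finite. We claim that there are an admissible
$\psi:\Z^{r'}\to G_H$ and an integer matrix $B$ with strictly positive entries such
that
\begin{equation}\label{step}
\psi B=\phi,\qquad\ker B=\ker\phi,\qquad Y\subseteq\psi(\N^{r'}).
\end{equation}
To see this, write $G_H$ as a direct limit under strictly positive matrices, as in
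Section~\ref{sec:bratteli}. Lift $Y$ and the images of the basis vectors to
nonnegative vectors at one stage. The group $\ker\phi$ is finitely generated, so
it is killed at a later stage. One further step makes the lifted matrix strictly
positive. Let $\psi$ be the canonical map from that stage. It is admissible,
because a strictly positive matrix kills no nonzero nonnegative vector. This
proves the claim.

Fix an enumeration of $\Q\times\N$, the underlying set of every $G_H$, and an
enumeration of the finite data $(\psi,B)$. Start with $\phi_0:\Z\to G_H$ given by
$\phi_0(1)=(1,0)$. Given $\phi_j$, let $Y$ consist of the positive elements among
the first $j$ elements of $G_H$. Let $(\phi_{j+1},B_j)$ be the first pair as in the
claim. The conditions on $(\psi,B)$ are Borel in $H$, so the matrices $B_j$ depend
on $H$ in a Borel way. They define a positive Bratteli diagram $E_H$. By
\eqref{step}, the induced map $G(E_H)\to G_H$ is injective and maps the positive
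cone onto the positive cone. It is therefore an order isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) For $k=2$ put $\Lambda_H=B_2\times E_H$. By Theorem~\ref{remembers},
$C^*(\Lambda_H)\cong\Oo_2\otimes\Kk$. This is simple, so $\Lambda_H$ is aperiodic
and cofinal by Theorem~\ref{facts}(iii). The equivalence of (a), (b) and (c)
follows from Theorem~\ref{remembers} and Lemma~\ref{borel}.

For $k>2$, take the product with $k-2$ copies of the $1$-graph having vertices
$0,1,2,\dots$ and one edge from each $j+1$ to $j$. This tensors the algebras with
$M_\infty(K)$ and with $\Kk$. By Lemma~\ref{idempotents} and
Theorem~\ref{remembers}, it changes neither isomorphism class.

(2) The Sturmian subshifts of irrational slope in $(0,1)$ are infinite and
minimal. They are pairwise distinct, because the slope is the frequency of the
letter $1$. So there are uncountably many of them. By
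Proposition~\ref{nouniversal} and Lemma~\ref{subshift}, we can take
$\Lambda=\Lambda_X$ for one of them.

(3) The first assertion follows from Lemma~\ref{poly} and Theorem~\ref{trdeg}. For
the second, let $m\ge0$ be the largest integer such that $\KP_K(\Lambda)$ contains
a polynomial ring in $m$ variables. It exists by Theorem~\ref{trdeg}. By
Lemma~\ref{poly}, $\KP_K(\Lambda)\otimes\KP_K(\Gamma)$ contains a polynomial ring
in $m+l>m$ variables, so it cannot embed in $\KP_K(\Lambda)$.
\end{proof}

\begin{remark}
The algebra $\KP_K(B_2\times\Lambda_X)$ is simple and contains
$\KP_K(\Lambda_X)$. So Theorem~\ref{main}(2) also holds for $3$-graphs whose
$C^*$-algebras absorb $\Oo_2$.
\end{remark}

\appendix
\section{Special cases}

\subsection{Finite $k$-graphs}

The $C^*$-algebra does not determine the rank: $C^*(B_2^k)\cong\Oo_2$ for all $k$.
The Kumjian--Pask algebra does.

\begin{prop}
Let $\Gamma$ be a finite, aperiodic, cofinal $l$-graph without sources, and let
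$\Lambda$ be a finitely aligned $k$-graph. If there is a nonzero ring homomorphism
$\KP_K(\Gamma)\to\KP_K(\Lambda)$, then $l\le k$. In particular, there is a nonzero
ring homomorphism $L_2^{\otimes l}\to L_2^{\otimes k}$ if and only if $l\le k$.
\end{prop}

\begin{proof}
The images of the generators satisfy (KP1)--(KP4), so they define a $K$-linear
homomorphism. It is nonzero, because the image of $1=\sum_vs_v$ is nonzero. By
simplicity it is injective, and Theorem~\ref{main}(3) applies. For the last
statement take $\Gamma=B_2^l$ and $\Lambda=B_2^k$. When $l\le k$, the map
$a\mapsto a\otimes1$ is an embedding.
\end{proof}

\subsection{Directed graphs}

The path category of any countable directed graph is a finitely aligned
$1$-graph.

\begin{prop}
Let $a$ and $b$ be commuting elements of the Leavitt path algebra of a countable
directed graph. Then $f(a,b)=0$ for some nonzero $f\in K[x,y]$ without constant
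term.
\end{prop}

\begin{proof}
Let $e$ be a finite sum of vertex idempotents that acts as an identity on $a$ and
$b$. By Theorem~\ref{trdeg}, the homomorphism on $K[x,y]$ given by $1\mapsto e$,
$x\mapsto a$ and $y\mapsto b$ kills some $g\ne0$. Take $f=xg$.
\end{proof}

\end{document}
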